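\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathsf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\CUT}{\mathrm{CUT}}
\newcommand{\ind}{\operatorname{ind}}

\title[Hypermetric and gap inequalities]
  {Complexity and facets of hypermetric and gap inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hypermetric space, gap inequality, cut polytope,
  separation problem, Hadamard matrix}

\begin{document}
\begin{abstract}
We prove that deciding whether a finite distance space is hypermetric
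is coNP-complete, and that deciding whether it satisfies all gap
inequalities is $\Pi_2^p$-complete.  Separation is strongly NP-hard for
the hypermetric, odd clique and rounded psd inequalities.
We also disprove the conjecture of Laurent and Poljak that a gap
inequality defining a facet of the cut polytope must have gap one.
Every positive integer is the gap of a facet, and the largest such gap
on at most $n$ points is $n^{\Theta(n)}$.
\end{abstract}
\maketitle

\section{Introduction}

For $b\in\R^n$, write
\[
 \sigma(b)=\sum_{i=1}^nb_i,\qquad
 \gamma(b)=\min_{x\in\{-1,1\}^n}|b\cdot x|.
\]
The number $\gamma(b)$ is the \emph{gap} of $b$.  The cut polytope
$\CUT_n$ is the convex hull of the vectors
$\bigl((1-x_ix_j)/2\bigr)_{i<j}$ with $x\in\{-1,1\}^n$.
For $b\in\Z^n$, every $d\in\CUT_n$ satisfies the \emph{gap inequality}
\begin{equation}\label{eq:gap}
 \sum_{i<j}b_ib_jd_{ij}\le\frac{\sigma(b)^2-\gamma(b)^2}{4}.
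\end{equation}
If $\sigma(b)=1$, then $\gamma(b)=1$ and the right side is zero.
The inequality is then called \emph{hypermetric}, and it is \emph{pure}
if also $b\in\{-1,0,1\}^n$.  A distance $d$ is hypermetric if it
satisfies all hypermetric inequalities.  Whenever $\sigma(b)$ is odd,
replacing $\gamma(b)$ by $1$ in \eqref{eq:gap} gives a \emph{rounded
psd} inequality.  Those with $b\in\{-1,0,1\}^n$ are the \emph{odd
clique} inequalities.

\begin{theorem}\label{thm:main}
Let the input be a rational vector $d=(d_{ij})_{1\le i<j\le n}$.
\begin{enumerate}
\item[(a)] It is NP-hard to distinguish vectors that violate a pure
hypermetric inequality from vectors that satisfy every gap inequality.
\item[(b)] Deciding whether $d$ satisfies every gap inequality is
$\Pi_2^p$-complete.
\end{enumerate}
Both hardness statements hold under many-one reductions, with entries
$d_{ij}\in[0,1]$ whose common denominator is bounded by a polynomial
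in $n$.
\end{theorem}

Both reductions perturb a cut metric by a quadratic polynomial.
Lemma~\ref{lem:squares} controls the effect on all gap inequalities
at once.  Section~\ref{sec:hyper} treats part~(a), and
Section~\ref{sec:main} treats part~(b).

\begin{corollary}\label{cor:hyper}
Deciding whether an integer distance is hypermetric is coNP-complete.
The separation problem is strongly NP-hard for each of the following
families: pure hypermetric, hypermetric, odd clique, rounded psd, and
gap inequalities with $\gamma(b)=1$.
\end{corollary}

Call $b\in\Z^n$ \emph{primitive} if its entries have greatest common
divisor one.  Let $\Gamma(n)$ be the supremum of $\gamma(b)$ over
primitive $b\in\Z^m$, $3\le m\le n$, whose gap inequality defines a
facet of $\CUT_m$.

\begin{theorem}\label{thm:facets}
For every integer $g\ge1$, there are $n\ge3$ and a primitive $b\in\Z^n$
with $\gamma(b)=g$ whose gap inequality defines a facet of $\CUT_n$.
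Moreover, there is an absolute constant $c>0$ such that
\[
 n^{cn}\le\Gamma(n)\le n^{n/2}
\]
for all sufficiently large $n$.
\end{theorem}

Avis and Grishukhin~\cite{AG} proved that testing hypermetricity is in
coNP.  They also proved hardness when a bound on $\sum_i|b_i|$ is part
of the input.  The complexity of the unrestricted problem is recorded
as unknown by Deza and Laurent~\cite[\S28.3]{DL} and by
Avis~\cite{Avis}.  Laurent and Poljak~\cite{LP} introduced the gap
inequalities and conjectured that only gap one gives facets; see also
\cite[\S28.4]{DL}.  They confirmed this for vectors with two distinct
entries.  Galli, Kaparis and Letchford~\cite{GKL} separated gap
inequalities in doubly exponential time.  They also showed that,
unless $\mathrm{NP}=\mathrm{coNP}$, the inequalities of gap one do not
imply the others.  To our knowledge, the two decision problems and the
facet conjecture have remained open.

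A related estimate is the cut inequality in Li's bound for the Jung
constants of $\ell_1^d$~\cite[Lemma~3.1]{Li}.  Li expands a quadratic
form of a cut metric as a weighted sum of squares and bounds the
squares from below by parity.  We keep the excess of similar squares over
their lower bounds and use it to absorb a perturbation.  The facet
construction combines a lower bound for a sum of squares with Hadamard
matrices, which supply the extremal sets in \cite{Li}.  The relation
between hypermetrics and quadratic polynomials vanishing on lattice
points goes back to Assouad and Erdahl; see \cite[Part~II]{DL}.

\section{A quadratic-form estimate for perturbed cuts}

Given $d$, let $X$ be the symmetric matrix with $X_{ii}=1$ and
$X_{ij}=1-2d_{ij}$.  Then
$b^\T Xb=\sigma(b)^2-4\sum_{i<j}b_ib_jd_{ij}$, so \eqref{eq:gap} is
equivalent to
\begin{equation}\label{eq:form}
 b^\T Xb\ge\gamma(b)^2.
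\end{equation}
Both sides are homogeneous of degree two in $b$.  We may therefore use
rational vectors in place of integer vectors.

\begin{lemma}\label{lem:squares}
Let $P$ be a real symmetric matrix and $\mu=\sum_{j,l}|P_{jl}|$.
Suppose $|u_j|\ge1$ for all $j$.  Let $\xi$ be the vector of signs of
$u$, and put $\Delta=\sum_j(u_j^2-1)$.  Then
\[
 |u^\T Pu-\xi^\T P\xi|\le\mu\Delta,\qquad \|u-\xi\|_1\le\Delta.
\]
\end{lemma}

\begin{proof}
For all $j,l$,
\[
 |u_ju_l-\xi_j\xi_l|=|u_j||u_l|-1
 \le\tfrac12(u_j^2-1)+\tfrac12(u_l^2-1)\le\Delta.
\]
Multiply by $|P_{jl}|$ and sum.  The second bound follows from
$|u_j-\xi_j|=|u_j|-1\le u_j^2-1$.
\end{proof}

Let $r\ge1$, and let $Z=\{z^1,\ldots,z^n\}\subset\{0,1\}^r$ affinely
span $\R^r$.  Let $p$ be an integer polynomial of degree at most two
that vanishes on $Z$.  For $z\in\R^r$, put
\[
 \xi(z)=(1,\,1-2z_1,\ldots,1-2z_r),
\]
with coordinates indexed by $0,\ldots,r$.  Substituting
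$z_j=(\xi_0-\xi_j)/2$ in $p$ and homogenizing with $\xi_0$ gives a
symmetric matrix $P$, with entries in $\frac18\Z$, such that
\[
 \xi(z)^\T P\xi(z)=p(z).
\]
Put $\mu=\sum_{j,l}|P_{jl}|$ and $\Lambda=\lceil2r\mu\rceil+1$.  Let
$B$ be the $(r+1)\times n$ sign matrix with columns $\xi(z^i)$, and
define
\begin{equation}\label{eq:X}
 X=\frac1{r+1}B^\T\Bigl(I+\frac P\Lambda\Bigr)B.
\end{equation}
The diagonal entries of $X$ equal one because $p$ vanishes on $Z$.
Also $X$ is positive semidefinite, since $P$ has operator norm at most
$\mu<\Lambda$.  Hence $d_{ij}=(1-X_{ij})/2$ lies in $[0,1]$.  We denote
this vector by $d(Z,p)$.  It is computable in polynomial time, and
$16(r+1)\Lambda$ is a common denominator of its entries.  Without the
term $P/\Lambda$, it would be the average of the cuts given by the rows
of $B$.

A \emph{splitting function} is an affine function
$\ell(z)=\ell_0+\sum_{j=1}^r\ell_jz_j$ with $\ell(Z)\subset\{0,1\}$.
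It is \emph{bounded} if $|\ell_j|\le1$ for $1\le j\le r$.

\begin{proposition}\label{prop:transfer}
The vector $d=d(Z,p)$ has the following properties.
\begin{enumerate}
\item[(i)] Suppose that for every $z\in\{0,1\}^r$ with $p(z)<0$, some
bounded splitting function has $\ell(z)=1/2$.  Then $d$ satisfies every
gap inequality.  In particular, this holds if $p\ge0$ on $\{0,1\}^r$.
\item[(ii)] Suppose $z\in\{0,1\}^r$, $p(z)<0$, and $z=\sum_ib_iz^i$
with $b\in\Z^n$ and $\sigma(b)=1$.  Then $d$ violates the hypermetric
inequality of $b$.
\item[(iii)] Suppose $z\in\{0,1\}^r$, $p(z)<0$, and no splitting
function has $0<\ell(z)<1$.  Then $d$ violates some gap inequality.
\end{enumerate}
\end{proposition}

\begin{proof}
Affine functions $\ell$ correspond bijectively to vectors
$t\in\R^{r+1}$ through
\begin{equation}\label{eq:t}
 1-2\ell(z)=t\cdot\xi(z).
\end{equation}
Here $t_j=\ell_j$ for $j\ge1$.  The function $\ell$ is splitting if and
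only if $B^\T t$ is a sign vector.

For (i), suppose that $b$ violates \eqref{eq:form}.  Since $X$ is
positive semidefinite, $\gamma(b)>0$.  Rescale so that $\gamma(b)=1$,
and put $u=Bb$.  The rows of $B$ are sign vectors, so $|u_j|\ge1$ for
all $j$.  After replacing $b$ by $-b$ if necessary, the sign vector of
$u$ is $\xi(z)$ for some $z\in\{0,1\}^r$.  Lemma~\ref{lem:squares} gives
\[
 0>(r+1)(b^\T Xb-1)=\Delta+\frac{u^\T Pu}{\Lambda}
   \ge\frac\Delta2+\frac{p(z)}\Lambda.
\]
Thus $p(z)<0$.  As $|p(z)|\le\mu$, we also have
$\Delta<2\mu/\Lambda<1/r$.
Take a bounded splitting function with $\ell(z)=1/2$, and let $t$ be
given by \eqref{eq:t}.  Then $t\cdot\xi(z)=0$.  Since $|t_j|\le1$ for
$j\ge1$, this forces $|t_0|\le r$.  The sign vector $x=B^\T t$ satisfies
\[
 |b\cdot x|=|t\cdot u|=|t\cdot(u-\xi(z))|\le r\Delta<1,
\]
contrary to $\gamma(b)=1$.

For the other two parts, observe that $Bb=\xi(z)$ and $p(z)<0$ imply
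\begin{equation}\label{eq:violate}
 b^\T Xb=1+\frac{p(z)}{(r+1)\Lambda}<1.
\end{equation}
In (ii) we have $Bb=\xi(z)$ and $\gamma(b)=1$, so the claim follows.

For (iii), the matrix $B$ has full row rank.  Choose a rational $b^0$
with $Bb^0=\xi(z)$.  Each sign vector outside the row space of $B$ is
orthogonal only to a proper subspace of $\ker B$.  Hence some rational
$a\in\ker B$ is orthogonal to none of them.  Put $b=b^0+Na$.  For a
large integer $N$, all these sign vectors have $|b\cdot x|\ge1$.
A sign vector $x=B^\T t$ in the row space corresponds to a splitting
function, and
\[
 |b\cdot x|=|t\cdot\xi(z)|=|1-2\ell(z)|\ge1.
\]
Therefore $\gamma(b)\ge1$, and \eqref{eq:violate} applies.
\end{proof}

\section{The hypermetric case}\label{sec:hyper}

We write $e_j$ for a coordinate vector and $\one_J$ for the indicator
vector of a set $J$ of coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
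Given a graph $G=(V,E)$ and an integer $1\le k<|V|$, it is NP-complete
to decide whether $G$ has an independent set of size
$k+1$~\cite{Karp}.  Add a set $I$ of $k$ new vertices, pairwise
nonadjacent and adjacent to all of $V$.  Call the resulting graph
$G'=(V',E')$.  Use the coordinates $V'\cup\{s\}$, and put
\begin{align*}
 Z&=\{0\}\cup\{e_v:v\in V'\}\cup\{\one_I+e_s\},\\
 p(z)&=\sum_{uv\in E'}z_uz_v+z_s\Bigl(k-\sum_{v\in V'}z_v\Bigr).
\end{align*}
The set $Z$ is affinely spanning, and $p$ vanishes on it.  The
coefficients of $p$ are at most $n=|Z|$ in absolute value, so the
denominator of $d(Z,p)$ is polynomially bounded.

Suppose that $p(z)<0$ at a point of the cube.  Then $z=\one_J+e_s$,
where $|J|$ exceeds the number of edges inside $J$ by more than $k$.
Deleting an endpoint of each such edge leaves an independent set of
$G'$ with more than $k$ vertices.  It is not contained in $I$, so it is
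contained in $V$.  Consequently, if $G$ has no independent set of size
$k+1$, then $p\ge0$ on the cube.  By
Proposition~\ref{prop:transfer}(i), the vector $d(Z,p)$ then satisfies
every gap inequality.

Conversely, let $J\subset V$ be independent with $|J|=k+1$.  The point
$z=\one_J+e_s$ has $p(z)=-1$, and
\[
 z=(\one_I+e_s)+\sum_{v\in J}e_v-\sum_{v\in I}e_v-0.
\]
Give the point $0\in Z$ the coefficient $-1$.  All coefficients are
then in $\{-1,0,1\}$, and their sum is $1+(k+1)-k-1=1$.
Proposition~\ref{prop:transfer}(ii) gives a violated pure hypermetric
inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyper}]
Each listed family contains the pure hypermetric inequalities.  Each is
implied by the gap inequalities, because $\gamma(b)\ge1$ when
$\sigma(b)$ is odd.  A separation algorithm for any of them would thus
distinguish the two cases in Theorem~\ref{thm:main}(a).
Hypermetric inequalities are homogeneous in $d$, so we may clear
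denominators.  This proves coNP-hardness for integer distances.
Membership in coNP is the theorem of Avis and Grishukhin~\cite{AG}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to prove part~(b).  The upper bound needs a short violating
vector.  We obtain one by the optimality argument used for quadratic
programming~\cite{Vavasis}.

\begin{lemma}\label{lem:short}
If a rational $d$ violates a gap inequality, then it violates one whose
vector $b$ has encoding length polynomial in that of $d$.
\end{lemma}

\begin{proof}
If $X$ is not positive semidefinite, symmetric Gaussian elimination
gives a vector of polynomial length with $b^\T Xb<0$.  Otherwise,
rescale a violating vector so that $\gamma(b)=1$, and put
\[
 Q=\{y\in\R^n: x\cdot y\ge1
   \text{ for all }x\in\{-1,1\}^n\text{ with }b\cdot x>0\}.
\]
Then $b\in Q$, and every $y\in Q$ has $\gamma(y)\ge1$.  The set
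$X^{1/2}Q$ is a polyhedron, so $y^\T Xy$ attains a minimum on $Q$.
This minimum is less than one.  By the optimality conditions and
Carath\'eodory's theorem, there is a set $S$ of at most $n$ of the
constraint vectors for which the system
\[
 y\in Q,\qquad Xy=\sum_{x\in S}\lambda_xx,\qquad
 \lambda_x\ge0,\quad x\cdot y=1\quad(x\in S)
\]
has a solution $(y,\lambda)$.  By convexity, every solution gives a
minimizer $y$.  The system has at most $2n$ variables, and each of its
constraints has polynomial length.  A nonempty polyhedron in $\R^m$
defined by rational constraints of length at most $\varphi$ each
contains a point of length polynomial in $m$ and $\varphi$, however
many constraints there are~\cite[Theorem~10.2]{Schrijver}.  Take such a
point and clear denominators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
The vector $d$ violates a gap inequality exactly when there is a $b$
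such that $(b\cdot x)^2>b^\T Xb$ for all sign vectors $x$.  By
Lemma~\ref{lem:short}, this property is in $\Sigma_2^p$.  We show that
it is $\Sigma_2^p$-hard.

\smallskip
\noindent\emph{The graph.}
Given a CNF formula $\phi(\alpha,\beta)$, it is $\Sigma_2^p$-complete to
decide whether some assignment $\alpha$ makes $\phi(\alpha,\cdot)$
unsatisfiable~\cite{Stockmeyer,Wrathall}.  Let the first group of
variables be $\alpha_1,\ldots,\alpha_q$.  Replace each $\alpha_i$ in
$\phi$ by a new variable $\beta_i'$ of the second group, and add the
clauses $\alpha_i\vee\neg\beta_i'$ and $\neg\alpha_i\vee\beta_i'$.
This preserves satisfiability for each $\alpha$.  Let $K$ be the number
of clauses after this change.

Form the usual graph $G=(V,E)$ on the occurrences of literals.  Two
occurrences are adjacent if they lie in the same clause or are
complementary literals of the second group.  The literals $\alpha_i$
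and $\neg\alpha_i$ each occur once, at nonadjacent vertices $v_i$ and
$\bar v_i$.  For an assignment $\alpha$, obtain $A_\alpha$ from $V$ by
deleting the false one of $v_i,\bar v_i$ for each $i$.  Let
$\ind(A_\alpha)$ be the largest size of an independent subset of
$A_\alpha$.  Then $\ind(A_\alpha)\le K$, with equality exactly when
$\phi(\alpha,\cdot)$ is satisfiable.

\smallskip
\noindent\emph{The set and the polynomial.}
Let $W=\{1,\ldots,2K+5\}$, and use the disjoint union
$W\cup V\cup\{s,s'\}$ as the set of coordinates.  Put $f=e_1+e_2$.
The set $Z$ consists of the points
\begin{gather*}
 0,\qquad e_i+e_j\ \ (i\ne j\in W),\qquad e_{s'},\qquad e_{s'}+e_s,\\
 f+e_v\ \ (v\in V),\qquad f+e_u+e_v\ \ (uv\in E).
\end{gather*}
It is affinely spanning.  With $M=|W|+|V|-q$ and
$S(z)=\sum_{j\in W\cup V}z_j$, define
\[
 p(z)=z_s\bigl((M-1)(1-z_{s'})-S(z)\bigr)+z_{s'}S(z)
      +2\sum_{i=1}^qz_{v_i}z_{\bar v_i}.
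\]
This polynomial vanishes on $Z$, and its coefficients are $O(|Z|)$.

On the cube, $p(z)\ge0$ unless $z_s=1$ and $z_{s'}=0$.  In that case let
$D=\sum_iz_{v_i}z_{\bar v_i}$.  Then $S(z)\le M+D$ and
$p(z)=M-1-S(z)+2D\ge D-1$.  Hence $p(z)<0$ exactly when $D=0$ and
$S(z)=M$.  These are the points
\[
 z_\alpha=\one_W+\one_{A_\alpha}+e_s.
\]

\smallskip
\noindent\emph{Satisfiable assignments.}
Suppose $J\subset A_\alpha$ is independent and $|J|=K$.  Define a linear
function by
\[
 \ell_3=-\tfrac12,\qquad \ell_i=\tfrac12\ \ (i\in W\setminus\{3\}),
 \qquad \ell_v=-1\ \ (v\in J),\qquad \ell_{s'}=1,\qquad \ell_s=-1,
\]
with all other coefficients zero.  We have $\ell(f)=1$, and $J$ contains
no edge.  Thus $\ell$ is a bounded splitting function, and
\[
 \ell(z_\alpha)=\Bigl(\frac{2K+5}2-1\Bigr)-K-1=\frac12.
\]
If every $\phi(\alpha,\cdot)$ is satisfiable,
Proposition~\ref{prop:transfer}(i) therefore shows that $d(Z,p)$
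satisfies every gap inequality.

\smallskip
\noindent\emph{Unsatisfiable assignments.}
Suppose $\ind(A_\alpha)\le K-1$, and let $\ell$ be a splitting function.
We claim that $\ell(z_\alpha)\notin(0,1)$.  Replacing $\ell$ by $1-\ell$
if necessary, assume $\ell(0)=0$.  The coefficients $\ell_s$ and
$\ell_v$, $v\in V$, are differences of two values on $Z$, so they lie
in $\{-1,0,1\}$.  The vertices with $\ell_v=-1$ form an independent
set, since an edge between two of them would give
$\ell(f+e_u+e_v)\le-1$.

For distinct $i,j,l\in W$,
\[
 2\ell_i=(\ell_i+\ell_j)+(\ell_i+\ell_l)-(\ell_j+\ell_l)
 \in\{-1,0,1,2\}.
\]
As $\ell_i+\ell_j\in\{0,1\}$, there are two cases.  If all $\ell_i$,
$i\in W$, are integers, then $\ell(z_\alpha)$ is an integer.
Otherwise they all equal $\pm1/2$, and at most one is negative.  Then
\[
 \ell(z_\alpha)\ge\Bigl(\frac{2K+5}2-1\Bigr)-\ind(A_\alpha)-1
 \ge\frac32.
\]
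This proves the claim.  By Proposition~\ref{prop:transfer}(iii), the
vector $d(Z,p)$ violates a gap inequality.
\end{proof}

\begin{remark}
Membership in $\CUT_n$ is in NP, by Carath\'eodory's theorem.  Unless
the polynomial hierarchy collapses, the relaxation defined by the gap
inequalities therefore has a harder membership problem than the
polytope it relaxes.
\end{remark}

\section{Repeated coefficients and facets}

The substitution $d_{ij}=(1-x_ix_j)/2$ identifies the affine functions
of $d$ with the functions
\begin{equation}\label{eq:even}
 F(x)=c_0+\sum_{i<j}c_{ij}x_ix_j
\end{equation}
on $\{-1,1\}^n$.  Put $F_b(x)=(b\cdot x)^2-\gamma(b)^2$.  The gap
inequality of $b$ defines a facet if and only if $F_b\ne0$ and every
function \eqref{eq:even} vanishing at the zeros of $F_b$ is a multiple
of $F_b$.  The next lemma is a convenient sufficient condition, in the
spirit of the root-pattern criterion of Laurent and Poljak~\cite{LP}.

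\begin{lemma}\label{lem:blocks}
Let $h\ge2$ and $a\in\Z^h$.  Let $b$ consist of $m_j$ copies of $a_j$
for $1\le j\le h$, and put
\[
 \mathcal Q=\{y\in\Z^h:|y_j|\le m_j,\ y_j\equiv m_j \pmod 2
              \text{ for all }j\}.
\]
Suppose $y^0\in\mathcal Q$, $g=a\cdot y^0>0$, and $|a\cdot y|\ge g$ for
all $y\in\mathcal Q$.  Suppose also that $v^1,\ldots,v^{h-1}\in\Z^h$ are
linearly independent, are orthogonal to $a$, and satisfy
\begin{equation}\label{eq:room}
 |y^0_j|+4\max_i|v^i_j|\le m_j-4\qquad(1\le j\le h).
\end{equation}
Then $\gamma(b)=g$, and the gap inequality of $b$ defines a facet.
\end{lemma}

\begin{proof}
Divide the indices of $b$ into the $h$ blocks of copies, and let $y(x)$
be the vector of block sums of a sign vector $x$.  The range of $y(x)$
is $\mathcal Q$, and $b\cdot x=a\cdot y(x)$.  Thus $\gamma(b)=g$.  Also
$F_b\ne0$, since $b$ has at least four nonzero entries.  Put
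\[
 \mathcal Y=\{y^0\}\cup\{y^0+2v^i:1\le i<h\}
      \cup\{y^0+2v^i+2v^l:1\le i\le l<h\}.
\]
This subset of $\mathcal Q$ lies in the hyperplane $a\cdot y=g$.  A
polynomial of degree at most two that vanishes on $\mathcal Y$ vanishes
on the whole hyperplane.  Since $g\ne0$, the set $\mathcal Y$ linearly
spans $\R^h$.  By \eqref{eq:room}, a sign vector with
$y(x)\in\mathcal Y$ has at least two entries of each sign in each block.

Let $F$ be as in \eqref{eq:even}, with $c_{ij}=c_{ji}$, and suppose that
$F(x)=0$ whenever $y(x)\in\mathcal Y$.  Fix distinct indices $i,i'$ in
one block.  If $y(x)\in\mathcal Y$, $x_i=1$ and $x_{i'}=-1$, exchanging
these two entries gives
\begin{equation}\label{eq:swap}
 \sum_{l\ne i,i'}(c_{il}-c_{i'l})x_l=0.
\end{equation}
Let $l,l'$ be two further indices lying in a common block.  We can
choose $x$ so that also $x_l=1$ and $x_{l'}=-1$.  Exchanging these
entries in \eqref{eq:swap} shows that $c_{il}-c_{i'l}$ depends only on
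the block of $l$.  As $x_i+x_{i'}=0$, the left side of \eqref{eq:swap}
is then a linear form in $y(x)$ that vanishes on $\mathcal Y$.  This
form is zero, so $c_{il}=c_{i'l}$ for all $l\ne i,i'$.

It follows that $F$ is invariant under permutations within blocks.
Hence $F(x)=y^\T Cy+c'$ for a symmetric matrix $C$ and a constant $c'$,
where $y=y(x)$.  The homogeneous form $y^\T Cy+c'(a\cdot y)^2/g^2$
vanishes on the hyperplane $a\cdot y=g$, and therefore everywhere.
Thus $F=-(c'/g^2)F_b$.
\end{proof}

\section{Hadamard matrices and facets of large gap}

\subsection{Prescribed gap}

The following perturbation is related to the approximation of a lattice
by lattices with cyclic quotient, due to Paz and Schnorr~\cite{PS}.

\begin{lemma}\label{lem:unimodular}
Let $A$ be a singular integer matrix of order $h\ge2$.  There is an
integer matrix $E$ such that $\det(NA+E)=\pm1$ for all $N\in\Z$.
\end{lemma}

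\begin{proof}
Write $A=SDT$ in Smith normal form, with $S,T$ unimodular and $D$
diagonal.  Let $C$ be the permutation matrix of an $h$-cycle, and put
$E=SCT$.  Only the identity and that cycle contribute to
$\det(ND+C)$, which equals $N^h\det D+(-1)^{h-1}=(-1)^{h-1}$.
\end{proof}

\begin{proposition}\label{prop:every}
For every integer $g\ge1$, some primitive vector with gap $g$ and at
least three entries defines a facet.
\end{proposition}

\begin{proof}
Let $h\ge g+180$ be a power of two, and let $H_1,\ldots,H_{h-1}$ be
distinct columns of a Hadamard matrix of order $h$.  Orthogonality
gives the classical estimate
\begin{equation}\label{eq:hadamard}
 \Bigl\|\sum_iw_iH_i\Bigr\|_\infty
 \ge h^{-1/2}\Bigl\|\sum_iw_iH_i\Bigr\|_2=\|w\|_2.
\end{equation}
Let $A$ have the columns $gH_1,\ldots,gH_{h-1}$ and $\sum_iiH_i$.  Then
$Az=0$ for $z=(-1,-2,\ldots,-(h-1),g)$.  Take $E$ from
Lemma~\ref{lem:unimodular} and put $U=NA+E$, where $N$ is a large
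positive integer.  Let $a$ be the last row of $U^{-1}$, which is a
primitive integer vector.  Define
\[
 v^i=Ue_i\quad(1\le i<h),\qquad y^0=Uz=Ez.
\]
The $v^i$ are independent and orthogonal to $a$, and $a\cdot y^0=g$.
Choose $m_j\in\{5Ng,5Ng+1\}$ with $m_j\equiv y^0_j\pmod2$.  The vector
$y^0$ does not depend on $N$, and $\|v^i\|_\infty=Ng+O(1)$.  Hence
\eqref{eq:room} holds for large $N$.

Suppose that $y\in\mathcal Q$ and $|a\cdot y|<g$.  Since $U$ is
unimodular, $y=y^0+2U(t,\nu)$ with $t\in\Z^{h-1}$ and $\nu\in\Z$.
Then $a\cdot y=g+2\nu$, so $-g<\nu<0$.  Put $w_i=t_i+i\nu/g$.
As $g\nmid\nu$, the values $\sin^2(\pi i\nu/g)$ sum to $g/2$ over any
$g$ consecutive indices $i$.  Complete periods cover at least $h-g$ of
the indices, and therefore
\[
 \|w\|_2^2\ge\frac1{\pi^2}\sum_{i=1}^{h-1}\sin^2(\pi w_i)
 \ge\frac{h-g}{2\pi^2}>9.
\]
We have
\[
 y=2Ng\sum_iw_iH_i+\bigl(y^0+2E(t,\nu)\bigr).
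\]
Since $|t_i|\le|w_i|+h$, $|\nu|<g$ and $\|w\|_2>3$, the term in
parentheses has supremum norm at most $\kappa\|w\|_2$, where $\kappa$
depends only on $g$, $h$ and $E$.  For large $N$, estimate
\eqref{eq:hadamard} gives
\[
 \|y\|_\infty\ge(2Ng-\kappa)\|w\|_2\ge6Ng-3\kappa>5Ng+1.
\]
This contradicts $y\in\mathcal Q$.  Lemma~\ref{lem:blocks} completes
the proof.
\end{proof}

\subsection{The growth of the largest gap}

We use a theorem of Alon and V\~u~\cite{AV}: the largest absolute value
of an entry in the inverse of an invertible $k\times k$ matrix with
entries in $\{0,1\}$ is $k^{(1/2+o(1))k}$.

\begin{proposition}\label{prop:large}
For all sufficiently large $k$, we have
$\Gamma(14k+5)\ge k^{k/12}/4$.
\end{proposition}

\begin{proof}
Take an extremal matrix in the theorem of Alon and V\~u and a row of
its inverse containing a largest entry.  Multiply this row by a
positive scalar to obtain a primitive integer vector $\omega$.  The
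scalar is the inner product of $\omega$ with one column of the matrix,
so it is at least one.  Thus $N_0=\|\omega\|_\infty\ge k^{k/3}$.
The vector $\omega$ is orthogonal to the other $k-1$ columns.  Adjoin
to them a coordinate vector $e_j$ with $|\omega_j|=N_0$.  We obtain
linearly independent vectors $u^1,\ldots,u^k\in\{0,1\}^k$ with
$N_0\mid\omega\cdot u^i$.

Choose $u^0\in\{0,1\}^k$ uniformly at random, and let $N$ be the
largest divisor of $N_0$ coprime to $\omega\cdot u^0$.  As $\omega$ is
primitive, each prime divides $\omega\cdot u^0$ with probability at
most $1/2$.  The expectation of $\log N$ is therefore at least
$\frac12\log N_0$.  Fix $u^0$ with $N\ge k^{k/6}$.  Multiplying
$\omega$ by the inverse of $\omega\cdot u^0$ modulo $N$ gives
$\rho\in(\Z/N\Z)^k$ with
\[
 \rho\cdot u^0=1,\qquad \rho\cdot u^i=0\quad(1\le i\le k).
\]

Put $m_j=8+u^0_j$ for $j\le k$.  There are at most $10^k$ vectors
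$u\in\Z^k$ with $|u_j|\le m_j$ and $u_j\equiv m_j\pmod2$.  Let
$T=\sqrt{N/2}$.  Say that such a vector \emph{excludes} a prime
$g\le T$ if
\[
 g\,\rho\cdot u\equiv\nu\pmod N
 \quad\text{for some integer }\nu\text{ with }0<|\nu|<g.
\]
A vector excludes at most one prime.  Indeed, two pairs $(g,\nu)$ and
$(g',\nu')$ give $\nu g'\equiv\nu'g\pmod N$.  Since
$|\nu g'-\nu'g|<2T^2=N$, we have $\nu g'=\nu'g$.  For $g\ne g'$ this
would imply $g\mid\nu$.

The interval $[T/2,T]$ contains $\Omega(T/\log T)$ primes.  At most
$10^k$ of them are excluded, and at most $\log_2N$ divide $N$.  Since
$T\ge k^{k/12}/2$, for large $k$ we can choose an odd prime $g$ in this
interval that is not excluded and does not divide $N$.

Let $a'\in\{0,\ldots,N-1\}^k$ represent $g\rho$, and define vectors in
$\Z^{k+1}$ by
\[
 a=(a',N),\qquad
 y^0=\Bigl(u^0,\frac{g-a'\cdot u^0}N\Bigr),\qquad
 v^i=\Bigl(u^i,-\frac{a'\cdot u^i}N\Bigr)\quad(1\le i\le k).
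\]
Then $a\cdot y^0=g$, and the $v^i$ are independent and orthogonal to
$a$.  A common divisor of the entries of $a$ divides both $N$ and $g$,
so $a$ is primitive.  The last coordinates of $y^0$ and of the $v^i$
are at most $k$ in absolute value.  Choose
$m_{k+1}\in\{5k+4,5k+5\}$ with the parity of $y^0_{k+1}$.  Then
\eqref{eq:room} holds.

Let $y\in\mathcal Q$, and let $u$ consist of its first $k$ coordinates.
The integer $\nu=a\cdot y$ is congruent to $g$ modulo $2$, so it is
nonzero.  It is also congruent to $g\,\rho\cdot u$ modulo $N$.  Since
$g$ is not excluded, $|\nu|\ge g$.  Lemma~\ref{lem:blocks} now gives a
facet with gap $g\ge T/2$ on $\sum_jm_j\le14k+5$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:facets}]
The first assertion is Proposition~\ref{prop:every}.  The lower bound
for $\Gamma(n)$ follows from Proposition~\ref{prop:large} with
$k=\lfloor(n-5)/14\rfloor$.

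For the upper bound, let a primitive $b\in\Z^m$, $m\ge3$, define a
facet.  We claim that the zeros of $F_b$ span $\R^m$.  Otherwise a
nonzero linear form $\lambda$ vanishes on them.  Each function
$x_i\lambda(x)$ has the form \eqref{eq:even} on the cube, so it is a
nonzero multiple of $F_b$.  All ratios $x_i/x_1$ are then constant on
the set of sign vectors with $\lambda(x)\ne0$.  This set would have at
most two elements, whereas it has at least $2^{m-1}\ge4$.

We can therefore choose an invertible sign matrix $Y$ with
$Yb=\gamma(b)\one$.  In particular $\gamma(b)>0$, and
\[
 (\det Y)\,b=\gamma(b)\operatorname{adj}(Y)\one.
\]
Since $b$ is primitive, $\gamma(b)$ divides $\det Y$.  Hadamard's
determinant inequality gives $\gamma(b)\le m^{m/2}$.
\end{proof}

\begin{remark}
The vectors constructed above have at least three nonzero entries, so
the products $b_ib_j$ determine $b$ up to a scalar.  For $g\ge2$, the
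corresponding facets therefore have no other description by an
inequality of gap one.
\end{remark}

\end{document}
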